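\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\lcs}{{\rm lcs}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\nopagebreak}
\allowdisplaybreaks

\begin{document}

\title{A linear time approximation scheme for the\\ largest common subgraph of two forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lcs(G_1,G_2)$ be the maximum number of edges of a graph that is isomorphic to a subgraph of $G_1$ and to a subgraph of $G_2$. For forests of order $n$, Rautenbach and Werner approximated this value within a factor of $4$ and within an additive error of $\epsilon n$, and they left open whether there is a polynomial time approximation scheme. We show that, for every fixed $\epsilon\in(0,1)$, a common subgraph of two forests $F_1$ and $F_2$ with at least $(1-\epsilon)\lcs(F_1,F_2)$ edges can be found in linear time. The same holds for graphs without a $K_{2,t}$ minor, and hence for outerplanar graphs. In contrast, unless ${\rm P}={\rm NP}$, there is no polynomial time approximation scheme for graphs of treewidth two. Our results decide the existence of such a scheme for every class defined by $2$-connected excluded minors. The main step replaces the given graphs by subgraphs whose size is linear in the optimum and which still contain an almost optimal solution.
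\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $n(G)$ and $m(G)$ for the numbers of vertices and edges of a graph $G$. A {\it block} of $G$ is a bridge together with its ends or a maximal $2$-connected subgraph. For $k\in\N$, let $[k]=\{1,\ldots,k\}$ and $[k]_0=\{0,\ldots,k\}$. Running times refer to the unit cost RAM with words of logarithmic length.

A {\it common subgraph} of $G_1$ and $G_2$ is a graph isomorphic to a subgraph of each of them, and $\lcs(G_1,G_2)$ is the maximum number of edges of such a graph. We study the optimization version of problem [GT49] of Garey and Johnson \cite{gajo}.

\medskip

\noindent {\sc Largest Common Subgraph}\\
\begin{tabular}{lp{12cm}}
Instance: & Two graphs $G_1$ and $G_2$.\\
Task: & Find a common subgraph with as many edges as possible, together with its embeddings into $G_1$ and $G_2$.
\end{tabular}

\medskip

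Grohe, Rattan, and Woeginger \cite{grrawo} proved that the problem is NP-hard for two trees. Exact algorithms for various structural parameters are given in \cite{gima,haok}, and \cite{likr} is a recent account of the complexity on restricted classes. To our knowledge, the best approximation guarantees for forests are the following.

\medskip

\noindent {\bf Theorem} (Rautenbach and Werner \cite{rawe})
{\it Let $F_1$ and $F_2$ be forests of order $n$. A common subgraph with at least $\frac14\lcs(F_1,F_2)$ edges can be found in polynomial time. For every $\epsilon\in(0,1)$, a common subgraph with at least $\lcs(F_1,F_2)-\epsilon n$ edges can be found in time $O(n^k)$, where $k$ depends on $\epsilon$.}

\medskip

The second statement gives a polynomial time approximation scheme (PTAS) for instances whose optimum is at least a fixed fraction of $n$, and it says nothing if the optimum is below $\epsilon n$. Rautenbach and Werner name a PTAS for all forests as the next goal. Approximation schemes are known for two related problems that count vertices instead of edges: common induced subforests of forests \cite{rawe2}, and common subgraphs without isolated vertices of planar graphs of bounded degree \cite{dey}.

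Our first result provides a PTAS for all forests. Its running time is linear for every $\epsilon$.

\begin{theorem}\label{thm1}
For every $\epsilon\in(0,1)$, there is some $c\in\N$ such that, given forests $F_1$ and $F_2$ of order at most $n$, a common subgraph $F$ with
$$m(F)\geq(1-\epsilon)\lcs(F_1,F_2)$$
can be found deterministically in time at most $cn$.
\end{theorem}

The constant $c$ is a computable function of $\epsilon$. It is very large, and we do not optimize it. Unless ${\rm P}={\rm NP}$, it cannot be polynomial in $1/\epsilon$, because the choice $\epsilon=1/n$ solves the problem exactly.

The result extends beyond forests. The case $t=3$ of the next theorem covers all outerplanar graphs.

\begin{theorem}\label{thm2}
For every $\epsilon\in(0,1)$ and $t\in\N$, there is some $c\in\N$ such that, given graphs $G_1$ and $G_2$ of order at most $n$ without a $K_{2,t}$ minor, a common subgraph $H$ with
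$$m(H)\geq(1-\epsilon)\lcs(G_1,G_2)$$
can be found deterministically in time at most $cn$.
\end{theorem}

Our third result shows that the graphs $K_{2,t}$ are a true obstacle.

\begin{theorem}\label{thm3}
There is some $\gamma>0$ such that the following problem is NP-hard. Given graphs $G_1$ and $G_2$, each of whose blocks is isomorphic to $K_{2,s}$ for some $s$, distinguish between
$$\lcs(G_1,G_2)=m(G_1)\qquad\mbox{and}\qquad
\lcs(G_1,G_2)\leq m(G_1)-\gamma\max\{m(G_1),n(G_1),n(G_2)\}.$$
\end{theorem}

These graphs are planar and have treewidth two. Hence, unless ${\rm P}={\rm NP}$, neither Theorem \ref{thm1} nor the additive guarantee from \cite{rawe} extends to such graphs. Since a $2$-connected minor of a graph is a minor of one of its blocks, Theorems \ref{thm2} and \ref{thm3} give a dichotomy.

\begin{corollary}
Let ${\cal G}$ be a class of graphs defined by excluding a set of $2$-connected graphs as minors. If $K_{2,t}\notin{\cal G}$ for some $t$, then {\sc Largest Common Subgraph} on ${\cal G}$ has a linear time approximation scheme. Otherwise, it has no PTAS unless ${\rm P}={\rm NP}$.
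\end{corollary}

The proof of Theorem \ref{thm1} has two parts. First, we shrink both graphs to $O(\lcs(G_1,G_2))$ edges while almost preserving the optimum. In the language of \cite{lossy}, this is a lossy kernel of linear size. For every possible piece of a solution, we keep either all positions at which it fits or many more positions than any solution needs. Pieces that lose their position are moved to random kept positions, where they rarely collide. After this reduction, an additive error suffices. Second, we obtain an additive approximation in linear time. Both parts use the idea from \cite{rawe} of approximating forests by logarithmically many types of starlike trees. A similar decomposition was used by Kusumoto and Yoshida \cite{kuyo} in property testing. The second part replaces the enumeration in \cite{rawe} by a configuration program with few integer variables, a method known from packing and scheduling \cite{felu,ja}.

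Each of the remaining three sections is devoted to one of the theorems.

\section{Proof of Theorem \ref{thm1}}

For an integer $B\geq2$, let ${\cal G}_B$ be the class of graphs whose blocks have order at most $B$. This class is closed under taking subgraphs, its members of order $n$ have at most $Bn/2$ edges, and ${\cal G}_2$ is the class of forests. With a view to Theorem \ref{thm2}, we work with ${\cal G}_B$ throughout. In each statement of this section, constants and the $O$-notation depend only on the parameters fixed at its beginning.

We start with two elementary tools. For $a\in\N_0^p$, let $|a|$ be the sum of its entries. Call $a$ {\it $R$-round} if $a=2^jb$ for some $j\in\N_0$ and $b\in[R]_0^p$.

\begin{lemma}\label{round}
Let $p,R\in\N$.
\begin{enumerate}[(i)]
\item For every $a\in\N_0^p$, there is an $R$-round $a'\leq a$ with $|a|-|a'|\leq 2p|a|/R$.
\item For every real $x>0$, at most $2(R+1)^p$ of the $R$-round vectors $a$ satisfy $x\leq|a|\leq2x$.
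\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $j\in\N_0$ be minimum such that all entries of $a$ are at most $R2^j$, and round the entries down to multiples of $2^j$. If $j=0$, nothing is lost. Otherwise, $|a|>R2^{j-1}$, and the loss is less than $p2^j<2p|a|/R$. For (ii), note that each $b$ allows at most two values of $j$.
\end{proof}

In a rooted forest, a {\it branch} at a vertex $v$ consists of $v$, one child of $v$, and all descendants of that child. The components of a subforest are always rooted in their topmost vertices.

\begin{lemma}\label{cut}
Let $\Delta\in\N$. From a rooted forest $S$, one can remove in linear time at most $m(S)/\Delta$ edges such that every branch of the resulting forest has at most $\Delta$ edges.
\end{lemma}
\begin{proof}
Process children before their parents. Remove the edge from $u$ to its parent if $u$ currently has at least $\Delta$ proper descendants. Every removal separates a component with at least $\Delta$ edges, which is not changed later.
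\end{proof}

The next lemma is the core of the proof. A {\it $\lambda$-forest} is a rooted forest whose edges carry labels from $[\lambda]$. An {\it embedding} of one $\lambda$-forest into another is an injective map on the vertices that sends every pair (parent, child) to a pair (parent, child) with the same label. Let $N:\N\to\N_0$ be non-increasing with $\|N\|=\sum_{d\geq1}N(d)<\infty$. A rooted forest is {\it $N$-bounded} if, for every $d\in\N$, at most $N(d)$ of its vertices have at least $d$ children.

\begin{lemma}\label{sparse}
Fix $\epsilon\in(0,1)$ and $\lambda\in\N$. Given a $\lambda$-forest $T$ and a table of the values of $N$, one can find in time $O(n(T))$ a subforest $T^*$ of $T$ with $m(T^*)=O(\|N\|)$ and the following property. Every $N$-bounded subforest $S$ of $T$ has a subforest with at least $(1-\epsilon)m(S)$ edges that embeds into $T^*$.
\end{lemma}
\begin{proof}
Let $\Delta=\lceil3/\epsilon\rceil$. Let $Q_1,\ldots,Q_p$ be, up to isomorphism, all labeled rooted trees with at most $\Delta$ edges whose root has exactly one child. Let $Q_j^-$ arise from $Q_j$ by removing the root. Put
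$$R=\lceil 6p\Delta/\epsilon\rceil\qquad\mbox{and}\qquad C=\lceil12(\Delta+1)/\epsilon\rceil.$$
For $a\in\N_0^p$, let $A(a)$ be the tree whose root has exactly $a_j$ branches isomorphic to $Q_j$ for every $j$, and no others. If $a$ is $R$-round, we call $A(a)$ a {\it pattern} of {\it degree} $|a|$. We identify isomorphic patterns. Every pattern has height at most $\Delta$. Since $R\geq\Delta$, every labeled rooted tree with at most $\Delta$ edges is a pattern.

A vertex $v$ of $T$ {\it hosts} a pattern if some embedding of the pattern into $T$ maps the root to $v$. A child $u$ of $v$ is {\it $j$-suitable} if $vu$ has the label of the top edge of $Q_j$ and $u$ hosts $Q_j^-$. Thus, $v$ hosts $A(a)$ if and only if there are pairwise disjoint sets of children of $v$, the $j$-th of which consists of $a_j$ children that are $j$-suitable.

\step{Constructing $T^*$}

Suppose that $v$ hosts the pattern $A=A(a)$. For every $j$ with $a_j>0$, let $U_j(v,A)$ be a set of $C|a|$ children of $v$ that are $j$-suitable, or the set of all such children if there are fewer. By recursion on the height of $A$, define $T(v,A)$ as the union of the vertex $v$, the edges $vu$, and the trees $T(u,Q_j^-)$, taken over all $j$ with $a_j>0$ and all $u\in U_j(v,A)$.

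The first level of this recursion makes at most $pC|a|$ calls, every further call makes at most $pC\Delta$ calls, and the depth is at most $\Delta$. Hence $m(T(v,A))\leq c_1|a|$ for a constant $c_1$. Moreover,
\begin{equation}\label{copy}
\mbox{$A$ has an embedding into $T(v,A)$ that maps the root to $v$.}
\end{equation}
Indeed, choose $|a|$ children witnessing that $v$ hosts $A$. If a child chosen for $j$ lies outside $U_j(v,A)$, then this set has $C|a|$ elements, and we replace the child by one of its elements that is not currently chosen. Once no such child remains, (\ref{copy}) follows by induction on the height.

For every pattern $A$ of degree $d\geq1$, let $W(A)$ be a set of $CN(d)$ vertices hosting $A$, or the set of all such vertices if there are fewer. Let $T^*$ be the union of the trees $T(v,A)$ over all these $A$ and all $v\in W(A)$. Since $N$ is non-increasing, $2^kN(2^k)\leq2\sum_{2^{k-1}<d\leq2^k}N(d)$ for every $k\in\N_0$. Grouping the patterns by their degree and using Lemma \ref{round}(ii), we obtain
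$$m(T^*)\leq 2(R+1)^p\,Cc_1\sum_{k\geq0}2^{k+1}N(2^k)\leq8(R+1)^pCc_1\|N\|.$$

For the running time, process $T$ from the leaves upwards. By Hall's theorem, $v$ hosts $A(a)$ if and only if, for every $I\subseteq[p]$, at least $\sum_{j\in I}a_j$ children of $v$ are $j$-suitable for some $j\in I$. Once these $2^p$ numbers of children are known, each test takes constant time. A vertex with $k$ children hosts only patterns of degree at most $k$, and, by Lemma \ref{round}(ii), the degrees of these patterns sum to $O(k)$. Therefore, all sets $W(A)$ and all trees $T(v,A)$ can be found in time $O(n(T))$.

\step{Fixed vertices and loose trees}

Let $S$ be an $N$-bounded subforest of $T$. After applying Lemma \ref{cut}, which removes at most $\epsilon m(S)/3$ edges, every component has the form $A(a)$. Round $a$ by Lemma \ref{round}(i) and remove the surplus branches. This costs at most $2p\Delta|a|/R\leq\epsilon|a|/3$ edges of the component. Finally, discard isolated vertices. The resulting forest $S_0$ is $N$-bounded, its components are patterns, and $m(S_0)\geq(1-2\epsilon/3)m(S)$.

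For $v\in V(S_0)$, let $A_v$ be the subtree of $S_0$ formed by $v$ and its descendants in $S_0$. It is a pattern hosted by $v$. We classify the vertices of $S_0$ from the top down.
\begin{itemize}
\item A root $r$ of $S_0$ is {\it fixed} if $r\in W(A_r)$, and {\it loose} otherwise.
\item Let $u$ be a child in $S_0$ of a fixed vertex $v$, and let the branch at $v$ through $u$ be isomorphic to $Q_j$. Then $u$ is {\it fixed} if $u\in U_j(v,A_v)$, and {\it loose} otherwise.
\end{itemize}
By induction, $T(v,A_v)\subseteq T^*$ for every fixed $v$. We call the trees $A_u$ with loose $u$ the {\it loose trees}. They partition the set of vertices of $S_0$ that are not fixed.

Next, we give every loose vertex $u$ a set $Z(u)$ of $C$ new positions. Let $r_1,r_2,\ldots$ be the loose roots, ordered such that their numbers of children in $S_0$ satisfy $d_1\geq d_2\geq\cdots$. Since $S_0$ is $N$-bounded, we have $i\leq N(d_i)$. The vertex $r_i$ hosts $A_{r_i}$ but does not lie in $W(A_{r_i})$, so this set has $CN(d_i)\geq Ci$ elements. Hence we can greedily choose pairwise disjoint sets $Z(r_i)\subseteq W(A_{r_i})$ with $C$ elements each.

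Similarly, let $v$ be a fixed vertex with $d$ children in $S_0$. For every loose child $u$ of $v$, the corresponding set $U_j(v,A_v)$ has $Cd$ elements. Hence the loose children of $v$ can be given pairwise disjoint sets $Z(u)\subseteq U_j(v,A_v)$ with $C$ elements each.

Every vertex $z$ of $T$ lies in at most two of the sets $Z(u)$, namely in at most one for a loose root and in at most one for a loose child of the parent of $z$ in $T$. For $z\in Z(u)$, we have $T(z,A_u)\subseteq T^*$. By (\ref{copy}), we can select an embedding $\phi_{u,z}$ of $A_u$ into $T^*$ that maps $u$ to $z$.

\step{Moving the loose trees}

Define a random map $\phi:V(S_0)\to V(T^*)$ as follows. It is the identity on the fixed vertices. On a loose tree $A_u$, it equals $\phi_{u,z}$, where $z$ is chosen uniformly from $Z(u)$, independently for different $u$. By construction, $\phi$ sends every pair (parent, child) of $S_0$ to such a pair of $T^*$ with the same label. Only injectivity may fail.

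Call $y\in V(S_0)$ {\it hit} if $\phi(y)$ lies in the image of a loose tree that does not contain $y$. Since $\phi$ is injective on the fixed vertices and on each loose tree, it is injective on the vertices that are not hit.

If the image of $\phi_{u,z}$ contains a vertex $x$ of $T$, then $z$ is $x$ or one of the $\Delta$ nearest ancestors of $x$. Thus, for every $x$, there are at most $2(\Delta+1)$ such pairs $(u,z)$, and each is chosen with probability $1/C$. Conditioning on $\phi(y)$, which is independent of the choices for the loose trees not containing $y$, we see that $y$ is hit with probability at most $2(\Delta+1)/C\leq\epsilon/6$. Hence, for some outcome, at most $\epsilon m(S_0)/3$ edges of $S_0$ have an end that is hit. Removing the hit vertices leaves the desired subforest.
\end{proof}

Note that randomness occurs only in the analysis.

To apply Lemma \ref{sparse} to a graph $G\in{\cal G}_B$, we use its {\it block forest} $T(G)$. Its nodes are the vertices and the blocks of $G$, and a vertex $v$ is adjacent to a block $X$ if $v\in V(X)$. Every component is rooted in a vertex of $G$. This forest can be computed in linear time, it has at most $2m(G)$ edges, and each block has fewer than $B$ children. We say that an edge $uv$ of a block $X$ {\it depends on} the two edges $uX$ and $vX$ of $T(G)$. Fewer than $B$ edges of $G$ depend on any one edge of $T(G)$.

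\begin{lemma}\label{kernel}
Fix $\epsilon\in(0,1)$ and $B\geq2$. Given $G_1,G_2\in{\cal G}_B$, one can find in linear time subgraphs $G_i^*$ of $G_i$ with $m(G_i^*)=O(\lcs(G_1,G_2))$ for $i\in[2]$ and
$$\lcs(G_1^*,G_2^*)\geq(1-\epsilon)\lcs(G_1,G_2).$$
\end{lemma}
\begin{proof}
Let $H$ be a largest common subgraph of $G_1$ and $G_2$. Compute a maximal matching in each $G_i$, and let $\mu$ be the smaller of their sizes. Let $D(d)$ be the minimum over $i\in[2]$ of the number of vertices of degree at least $d$ in $G_i$. We claim that $U=2B\mu+\sum_{d\geq B}D(d)$ satisfies
\begin{equation}\label{estimate}
m(H)\leq U\leq6Bm(H).
\end{equation}
The graph $H$ has a vertex cover $Y$ with $|Y|\leq2\mu$, and at most $D(d)$ of its vertices have degree at least $d$. Hence $m(H)\leq\sum_{d\geq1}|\{v\in Y:d_H(v)\geq d\}|\leq U$.

For the second inequality, we refine the star argument behind the $4$-approximation in \cite{rawe}. For $\sigma\in\{0,2\}$, consider the vertices of $G_i$ whose depth in $T(G_i)$ is congruent to $\sigma$ modulo $4$, and let $n_{i,\sigma}(j)$ be the number of those with at least $j$ children. Joining each of these vertices to one neighbor in each of its child blocks gives disjoint stars in $G_i$. Pairing the stars in $G_1$ and $G_2$ in order of decreasing size shows that
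$$\sum_{j\geq1}\min\{n_{1,\sigma}(j),n_{2,\tau}(j)\}\leq m(H)\qquad\mbox{for all }\sigma,\tau\in\{0,2\}.$$
A vertex of degree at least $jB$ lies in more than $j$ blocks, and so it has at least $j$ children. Therefore,
\begin{align*}
\sum_{d\geq B}D(d)\leq B\sum_{j\geq1}D(jB)
&\leq B\sum_{j\geq1}\min_{i\in[2]}\big(n_{i,0}(j)+n_{i,2}(j)\big)\\
&\leq B\sum_{\sigma,\tau}\sum_{j\geq1}\min\{n_{1,\sigma}(j),n_{2,\tau}(j)\}\leq4Bm(H).
\end{align*}
Together with $\mu\leq m(H)$, this proves (\ref{estimate}).

Let $N(d)=2U$ for $d<B$, and $N(d)=D(d)$ for $d\geq B$. This function is non-increasing, it can be tabulated in linear time, and $\|N\|\leq2BU\leq12B^2m(H)$.

Number the vertices of every block $X$ of $G_i$, so that $X$ becomes a graph on $[n(X)]$. Label the edge $vX$ of $T(G_i)$ with this graph, the number of $v$ in $X$, and the information whether $v$ is the parent or a child of $X$. The number of possible labels depends only on $B$. Let $T_i^*$ be obtained by applying Lemma \ref{sparse} to $T(G_i)$ and $N$ with $\epsilon/(4B)$ in place of $\epsilon$. Let $G_i^*$ consist of the edges of $G_i$ that depend only on edges of $T_i^*$. Then $m(G_i^*)\leq Bm(T_i^*)=O(m(H))$.

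Fix $i$ and regard $H$ as a subgraph of $G_i$. Let $S$ be the subforest of $T(G_i)$ formed by the edges on which some edge of $H$ depends. We have $m(S)\leq2m(H)\leq2U$. In $S$, a block has fewer than $B$ children, and a vertex $v$ has at most $d_H(v)$ children. Hence $S$ is $N$-bounded. After the removal of at most $\epsilon m(H)/(2B)$ edges, it thus has an embedding $\phi$ into $T_i^*$.

At most $\epsilon m(H)/2$ edges of $H$ depend on a removed edge. If $uv$ is any other edge of $H$ and lies in the block $X$ of $G_i$, then the labels ensure that $\phi(X)$ is a block and that $\phi(u)\phi(v)$ is one of its edges. This edge belongs to $G_i^*$. Consequently, the edges of $H$ that survive for both values of $i$ form a common subgraph of $G_1^*$ and $G_2^*$ with at least $(1-\epsilon)m(H)$ edges.
\end{proof}

We turn to the additive approximation. A {\it $\Delta$-petal} is a graph $P$ with a root $r$ such that $P-r$ is connected and $1\leq n(P-r)\leq\Delta$. The root is allowed to be isolated. Let $P_1,\ldots,P_p$ be all $\Delta$-petals up to rooted isomorphism. For $a\in\N_0^p$, the {\it flower} $\Phi(a)$ arises from $a_j$ disjoint copies of $P_j$ for every $j$ by identifying all roots; $\Phi(0)$ is a single vertex. If $\Phi(a)$ is connected, then
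\begin{equation}\label{size}
|a|\leq m(\Phi(a))\leq\Delta^2|a|.
\end{equation}
The following is a version for ${\cal G}_B$ of the cleaning procedure in \cite{rawe}.

\begin{lemma}\label{clean}
Fix $\epsilon\in(0,1)$ and $B\geq2$. There are constants $\Delta$ and $R$ such that, from every $G\in{\cal G}_B$, one can remove in linear time at most $\epsilon m(G)$ edges so that every component becomes a flower $\Phi(a)$ with an $R$-round vector $a$.
\end{lemma}
\begin{proof}
Let $\Delta_0=\lceil4B/\epsilon\rceil$, $\Delta=B\Delta_0$, and $R=\lceil4p\Delta^2/\epsilon\rceil$. Apply Lemma \ref{cut} to $T(G)$ with $\Delta_0$, and remove all edges of $G$ that depend on a removed edge. These are at most $2Bm(G)/\Delta_0\leq\epsilon m(G)/2$ edges.

The vertices of a component $K$ of the remaining graph lie in one component $S$ of the remaining forest. If the root $r$ of $S$ is a vertex of $G$, then every component of $K-r$ lies in one branch at $r$ and has order at most $\Delta_0$. If $r$ is a block, then it has fewer than $B$ branches, and $n(K)\leq\Delta$. In both cases, $K$ is a flower $\Phi(a)$. Round $a$ by Lemma \ref{round}(i) and remove all edges of the surplus petals. By (\ref{size}), this costs at most $2p\Delta^2|a|/R\leq\epsilon m(K)/2$ edges.
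\end{proof}

\begin{lemma}\label{additive}
Fix $\epsilon\in(0,1)$ and $B\geq2$. Given $G_1,G_2\in{\cal G}_B$, one can find in linear time a common subgraph with at least $\lcs(G_1,G_2)-5\epsilon M$ edges, where $M=m(G_1)+m(G_2)$.
\end{lemma}
\begin{proof}
We may assume $M\geq2$. Let $\Delta$ and $R$ be as in Lemma \ref{clean}. Let ${\cal F}$ be the family of connected flowers $\Phi(a)$ with $a$ being $R$-round and $1\leq m(\Phi(a))\leq M$. Flowers with different vectors count as different members. By (\ref{size}) and Lemma \ref{round}(ii), there is a constant $c_1$ such that, for every $x>0$, at most $c_1$ members $K$ satisfy $x\leq m(K)\leq2x$. In particular, $|{\cal F}|=O(\log M)$ and
\begin{equation}\label{geom}
\sum_{K\in{\cal F}:\,m(K)\leq x}m(K)\leq2c_1x.
\end{equation}
Apply Lemma \ref{clean} to $G_i$ and discard isolated vertices. The result $G_i'$ is the disjoint union of $s_{i,K}$ copies of each $K\in{\cal F}$, for suitable numbers $s_{i,K}$. We have $\lcs(G_1',G_2')\geq\lcs(G_1,G_2)-\epsilon M$. Applying Lemma \ref{clean} also to a largest common subgraph of $G_1'$ and $G_2'$ shows that these graphs have a common subgraph $H$ that is a disjoint union of members of ${\cal F}$ and satisfies
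$$m(H)\geq\lcs(G_1,G_2)-2\epsilon M.$$

\step{Boundedly many ways to use a flower}

For $v\in\N_0^{\cal F}$, let $J(v)$ be the disjoint union of $v_A$ copies of each $A\in{\cal F}$. Call $v$ a {\it load} of $K\in{\cal F}$ if $J(v)$ is isomorphic to a subgraph of $K$. A member of ${\cal F}$ is {\it small} if its order is at most $\Delta$, and {\it large} otherwise. There are at most $q=\Delta^p$ small members, each with at most $\Delta^2$ edges. Every copy of a large member in $K$ contains the root of $K$, so a load involves at most one such copy.

A load $v$ of $K$ is {\it coarse} if
\begin{itemize}
\item $v_A$ is a multiple of $\lceil\epsilon m(K)/(q\Delta^2)\rceil$ for every small $A$, and
\item $v_A=0$ for every large $A$ with $m(A)<\epsilon m(K)$.
\end{itemize}
Rounding down shows that, for every load $v$ of $K$, there is a coarse load $v'\leq v$ with
\begin{equation}\label{coarse}
m(J(v'))\geq m(J(v))-2\epsilon m(K).
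\end{equation}
In a coarse load, each small $A$ has at most $1+q\Delta^2/\epsilon$ possible multiplicities, and the large member, if present, has between $\epsilon m(K)$ and $m(K)$ edges. Hence the set ${\cal L}(K)$ of coarse loads of $K$ is contained in an explicit list of at most $c_2$ candidates, where $c_2$ is a constant.

We test a candidate $v$ for $K=\Phi(a)$ by integer programming, as is done in \cite{bohako} for graphs of bounded vertex integrity. Guess the vertex $x$ of $J(v)$ that is mapped to the root of $K$. If there is none, add an isolated vertex $x$ for this purpose. Up to automorphisms of $J(v)$, there are only boundedly many guesses. A guess can succeed only if the graph, rooted in $x$, is a flower $\Phi(b)$.

For $j\in[p]$, let $E_j$ be the finite set of vectors $e$ such that $\Phi(e)$ is isomorphic to a subgraph of $P_j$, with root mapped to root. Each petal of $\Phi(b)$ has to be mapped into a single petal of $K$. Hence the guess succeeds if and only if there are non-negative integers $y_{j,e}$ with
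$$\sum_{e\in E_j}y_{j,e}=a_j\quad\mbox{for every $j\in[p]$}\qquad\mbox{and}\qquad\sum_{j\in[p]}\sum_{e\in E_j}y_{j,e}\,e=b.$$
Integer programs with a bounded number of variables can be solved in time polynomial in their encoding length \cite{le}. Thus ${\cal L}(K)$, together with corresponding embeddings, can be found in time $O(m(K))$. By (\ref{geom}), the total time is $O(M)$.

\step{The configuration program}

Consider the following program in non-negative variables $h_A$ and $z_{i,K,v}$, where $A,K\in{\cal F}$, $i\in[2]$, and $v\in{\cal L}(K)$:
\begin{align}
\mbox{maximize}\quad&\sum_{A\in{\cal F}}m(A)h_A\nonumber\\
\mbox{subject to}\quad&\sum_{v\in{\cal L}(K)}z_{i,K,v}\leq s_{i,K}&&\mbox{for all $i$ and $K$,}\label{supply}\\
&h_A\leq\sum_{K\in{\cal F}}\sum_{v\in{\cal L}(K)}v_Az_{i,K,v}&&\mbox{for all $i$ and $A$.}\label{demand}
\end{align}
Every integral solution yields the common subgraph $J(h)$ of $G_1'$ and $G_2'$: in $G_i'$, use $z_{i,K,v}$ copies of $K$ with load $v$.

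Conversely, an embedding of $H$ into $G_i'$ puts a load on each component of $G_i'$. Replace these loads by coarse ones as in (\ref{coarse}), let $z$ count the resulting loads, and choose $h$ as large as (\ref{demand}) permits. The components of $H$ dropped on side $i$ have at most $2\epsilon m(G_i')$ edges in total. Hence some integral solution has value at least $m(H)-2\epsilon M\geq\lcs(G_1,G_2)-4\epsilon M$.

\step{Rounding}

Let $\delta=\epsilon/(4c_1c_2)$. Only boundedly many $K\in{\cal F}$ satisfy $m(K)>\delta M$, and each of them has $s_{i,K}<1/\delta$. Hence there are boundedly many integral assignments to the variables $z_{i,K,v}$ with $m(K)>\delta M$ that respect (\ref{supply}). For each of them, solve the linear program in the remaining variables. It has $O(\log M)$ variables and constraints, and its coefficients have $O(\log M)$ bits, so this takes time polynomial in $\log M$. The best solution $(h,z)$ found in this way is at least as good as every integral solution.

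Round all entries of $z$ down, and replace each $h_A$ by the smaller of the two new right-hand sides of (\ref{demand}). The result is an integral solution. Only variables $z_{i,K,v}$ with $m(K)\leq\delta M$ have changed, each by less than $1$. By (\ref{geom}), the value has decreased by at most
$$\sum_{i\in[2]}\ \sum_{K:\,m(K)\leq\delta M}\ \sum_{v\in{\cal L}(K)}m(J(v))\leq2c_2\cdot2c_1\delta M=\epsilon M.$$
The corresponding common subgraph and its embeddings can be assembled in linear time.
\end{proof}

It remains to combine the two parts.

\begin{proposition}\label{blocks}
Fix $\epsilon\in(0,1)$ and $B\geq2$. Given $G_1,G_2\in{\cal G}_B$, one can find in linear time a common subgraph with at least $(1-\epsilon)\lcs(G_1,G_2)$ edges.
\end{proposition}
\begin{proof}
Apply Lemma \ref{kernel} with $\epsilon/2$. There is a constant $c\geq1$ with $m(G_1^*)+m(G_2^*)\leq c\cdot\lcs(G_1,G_2)$. Now apply Lemma \ref{additive} to $G_1^*$ and $G_2^*$ with $\epsilon/(10c)$. Each of the two steps loses at most $\frac{\epsilon}{2}\lcs(G_1,G_2)$ edges.
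\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
This is the case $B=2$ of Proposition \ref{blocks}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We reduce Theorem \ref{thm2} to Proposition \ref{blocks} by destroying all long paths. The next lemma applies Baker's layering technique \cite{ba} recursively. It is an algorithmic form of the fact that graphs of bounded treewidth are fractionally treedepth-fragile, see Dvo\v{r}\'ak and Sereni \cite{dvse}. We include a proof because we need the sets explicitly.

\begin{lemma}\label{layers}
Fix integers $a\geq2$ and $w\geq1$. Given a chordal graph $G$ without a $K_{w+1}$ minor, one can find in linear time a list of $a^{w-1}$ sets of vertices such that
\begin{enumerate}[(i)]
\item every vertex lies in at most a $(w-1)/a$ fraction of the sets, and
\item for every set $Y$ in the list, every path in $G-Y$ has fewer than $2^{a^{w-1}}$ vertices.
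\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $w$. For $w=1$, there are no edges, and the empty set works. Let $w\geq2$. Since lists for different components can be merged entry by entry, we may assume that $G$ is connected. Let $L_i$ be the set of vertices at distance $i$ from a fixed vertex. The chordal graph $G[L_i]$ has no $K_w$ minor. This is trivial for $i=0$, and otherwise it follows by contracting the earlier layers to one vertex. Let $Y_{i,k}$ with $k\in[a^{w-2}]$ be the sets given by induction for $G[L_i]$. Our list consists of the sets
$$Y=\bigcup_{i\equiv s\ ({\rm mod}\ a)}L_i\ \cup\ \bigcup_iY_{i,k}\qquad\mbox{for $s\in[a]$ and $k\in[a^{w-2}]$.}$$
It can be computed in linear time and satisfies (i).

Two distinct vertices of $L_i$ that are joined by a path with interior in later layers are adjacent. Otherwise, a shortest such path and a shortest path between them with interior in earlier layers would form an induced cycle of length at least four.

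Let $\ell=2^{a^{w-2}}$. We show by induction on $h$ that a path $P$ in $G-Y$ meeting at most $h$ layers has at most $\ell^h-1$ vertices. This is trivial for $h=0$. Otherwise, let $L_i$ be the first layer met by $P$. By the previous paragraph, the vertices of $P$ in $L_i$, in their order on $P$, form a path in $G[L_i]-Y_{i,k}$. So there are at most $\ell-1$ of them. Their removal splits $P$ into at most $\ell$ paths, each meeting at most $h-1$ layers. Hence $n(P)\leq\ell-1+\ell(\ell^{h-1}-1)=\ell^h-1$. Since every path in $G-Y$ meets fewer than $a$ layers, (ii) follows.
\end{proof}

\begin{lemma}\label{dfs}
Let $t\geq2$. If a $2$-connected graph has no $K_{2,t}$ minor and all its paths have fewer than $\ell$ vertices, then its order is at most $t^\ell$.
\end{lemma}
\begin{proof}
Consider a depth-first search tree. It has fewer than $\ell$ levels, and its root has one child. Let $v$ be any other vertex. As $v$ is not a cutvertex, the subtree of every child of $v$ has a neighbor among the proper ancestors of $v$. If $v$ had $t$ children, then contracting their subtrees and the path of proper ancestors of $v$ would give a $K_{2,t}$ minor. Hence every vertex has fewer than $t$ children.
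\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume $t\geq2$. Graphs without a $K_{2,t}$ minor have treewidth at most $2t-2$ \cite{bole}, and, for fixed $t$, a tree decomposition of this width can be found in linear time \cite{bo}. Turning its bags into cliques gives a chordal supergraph of $G_i$ of treewidth at most $2t-2$, which has no $K_{2t}$ minor. Apply Lemma \ref{layers} to this supergraph with $w=2t-1$ and $a=\lceil8w/\epsilon\rceil$.

For every set $Y_i$ in the list for $G_i$, Lemma \ref{dfs} gives $G_i-Y_i\in{\cal G}_B$, where $B=t^\ell$ and $\ell=2^{a^{w-1}}$. Fix a largest common subgraph of $G_1$ and $G_2$ together with its two embeddings. If $Y_1$ and $Y_2$ are chosen uniformly from their lists, then each of its edges has an end in $Y_1$ or $Y_2$ with probability at most $4w/a\leq\epsilon/2$. Hence one of the boundedly many pairs satisfies
$$\lcs(G_1-Y_1,G_2-Y_2)\geq(1-\epsilon/2)\lcs(G_1,G_2).$$
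Apply Proposition \ref{blocks} with $\epsilon/2$ to every pair, and return the best result.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

We reduce from a gap version of {\sc 3-dimensional Matching}. An instance consists of three disjoint sets with $q$ elements each and a set ${\cal E}$ of triples, each containing one element from each set.

\medskip

\noindent {\bf Theorem} (Petrank \cite{pe})
{\it There are $\eta>0$ and $b\in\N$ such that, for instances in which every element lies in at most $b$ triples, it is NP-hard to distinguish whether there are $q$ pairwise disjoint triples or at most $(1-\eta)q$ pairwise disjoint triples.}

\medskip

A block $K_{2,s}$ behaves like an edge of weight $s$. Weights on logarithmically many scales allow us to encode polynomially many vertex labels such that confusing two labels is expensive. Unused triples are occupied by dummy components, as in the scheduling reduction of Lenstra, Shmoys, and Tardos \cite{leshta}.

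\begin{proof}[Proof of Theorem \ref{thm3}]
Consider an instance as above. We may assume $q\leq|{\cal E}|\leq bq$.

\step{The construction}

Let $k=\lceil8\ln(3q)\rceil$. By Hoeffding's inequality, at most $2^ke^{-k/8}\leq2^k/(3q)$ words in $\{0,1\}^k$ differ from a given word in fewer than $k/4$ positions. Hence we can greedily assign, in polynomial time, words $\alpha(x)\in\{0,1\}^k$ to the $3q$ elements $x$ such that any two differ in at least $k/4$ positions. The sets
$$I(x)=\{2j+\alpha_j(x):j\in[k]\}\subseteq\{2,\ldots,2k+1\}$$
satisfy $|I(x)\setminus I(x')|\geq k/4$ for $x\neq x'$.

Let $M=4^{2k+4}$ and $Q=kM$. To {\it mark} a vertex with $x$ means to attach to it, for every $i\in I(x)$, exactly $M/4^i$ new leaves by edges of weight $4^i$. These edges have total weight $Q$, and each has weight at most $M/64$. A {\it bar} is a path with three vertices and two edges of weight $Q$. We define two weighted forests.
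\begin{itemize}
\item $T_1$ consists of $|{\cal E}|-q$ bars and, for every element $x$, a star whose center $c_x$ is marked with $x$.
\item $T_2$ contains one bar for every triple, and the three vertices of this bar are marked with the three elements of the triple.
\end{itemize}
Let $G_i$ arise from $T_i$ by replacing every edge $e$ of weight $w(e)$ by $w(e)$ internally disjoint paths of length two. All blocks have the required form, and the construction takes polynomial time since $M=q^{O(1)}$. Each $T_i$ has total weight at most $5|{\cal E}|Q$, and each $G_i$ has minimum degree at least two. Hence
\begin{equation}\label{total}
n(G_i)\leq m(G_i)\leq10bqQ.
\end{equation}

Suppose that there are $q$ pairwise disjoint triples. Map the stars of $T_1$ onto the corresponding marked vertices of these triples and their leaves, and map the bars of $T_1$ onto the other bars of $T_2$. This shows that $\lcs(G_1,G_2)=m(G_1)$.

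\step{The loss of a common subgraph}

From now on, suppose that there are at most $(1-\eta)q$ pairwise disjoint triples. Let $H$ be a subgraph of $G_1$, and let $f$ be an isomorphism from $H$ to a subgraph of $G_2$. For an edge $e=uv$ of $T_1$, let $g(e)$ be the number of paths replacing $e$ that lie entirely in $H$. Call $w(e)-g(e)$ the {\it loss} of $e$. The total loss is at most $m(G_1)-m(H)$.

If $g(e)\geq3$, then $f(u)$ and $f(v)$ have at least three common neighbors in $G_2$. They are therefore the ends of an edge $e'$ of $T_2$, and $g(e)\leq w(e')$. In this case, we say that $e$ is {\it mapped onto} $e'$. No two edges are mapped onto the same edge.

Call a bar of $T_1$ {\it good} if both its edges are mapped onto edges of weight $Q$. Then $f$ maps its vertices onto those of a bar of $T_2$. Every other bar of $T_1$ has an edge $e$ with $g(e)\leq M/64$, whose loss exceeds $Q/12$.

Call an element $x$ {\it good} if $f(c_x)$ is defined and marked with $x$. We claim that the star of every other element $x$ has loss at least $Q/12$. If $f(c_x)$ is marked with some $x'\neq x$, let $I=I(x)\setminus I(x')$. Otherwise, let $I=I(x)$; in this case, at most one edge at $c_x$ is mapped onto an edge of $T_2$. In both cases $|I|\geq k/4$.

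Fix $i\in I$, and consider the $M/4^i$ edges of weight $4^i$ at $c_x$. The number of those that are mapped onto an edge of weight at least $4^i$ is at most
$$2+\sum_{j>i}\frac{M}{4^j}\leq2+\frac{M}{3\cdot4^i},$$
where the summand $2$ accounts for the edges of a bar. Each of the others has $g(e)\leq\max\{2,4^{i-1}\}=4^{i-1}$. Thus the values $g(e)$ of all these edges sum to at most
$$2\cdot4^i+\frac M3+\frac M4\leq\left(\frac1{32}+\frac13+\frac14\right)M<\frac{2M}3,$$
while their weights sum to $M$. Summing over $i\in I$ gives a loss of at least $kM/12=Q/12$, as claimed.

\step{Extracting disjoint triples}

Let $\beta_1$ and $\beta_2$ be the numbers of bars of $T_1$ and of elements, respectively, that are not good. Exactly $q+\beta_1$ bars of $T_2$ are not the image of a good bar. Since $f$ is injective, the $3q-\beta_2$ vertices $f(c_x)$ with good $x$ lie in these bars, and they miss exactly $3\beta_1+\beta_2$ of their vertices. Hence at least $q-2\beta_1-\beta_2$ bars of $T_2$ consist only of vertices $f(c_x)$ with good $x$. Each such vertex is marked with $x$, so the corresponding triples are pairwise disjoint.

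It follows that $q-2\beta_1-\beta_2\leq(1-\eta)q$, and so $\beta_1+\beta_2\geq\eta q/2$. Therefore,
$$m(G_1)-m(H)\geq(\beta_1+\beta_2)\frac{Q}{12}\geq\frac{\eta qQ}{24}.$$
By (\ref{total}), the theorem holds with $\gamma=\eta/(240b)$.
\end{proof}

\end{document}
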